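\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\bC}{\mathbf C}
\newcommand{\g}{\mathrm g}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\ona}{\overline\nabla}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dv}{div}
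\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Compactness of stable free-boundary minimal hypersurfaces]{A short proof of the compactness theorem for stable free-boundary minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Li, Parise and Sarnataro recently extended the Schoen--Simon theory to Riemannian manifolds-with-boundary: stable embedded free-boundary minimal hypersurfaces with locally bounded area, and singular sets of locally finite $(n-2)$-measure, subconverge smoothly away from a set of dimension at most $n-7$. We give a short proof of their theorem under the same hypotheses.

The proof rests on one estimate. If the tilt of the hypersurface relative to a coordinate direction exceeds a dimensional threshold at a point, then it exceeds half of that threshold on a set of definite area. In Fermi coordinates this covers the interior, boundary-parallel and boundary-orthogonal cases together, and it gives both the lower density bound and the sheeting theorem. The interior Schoen--Simon theorem is not assumed; it is proved along the way.
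\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^{n+1},\g)$ be a smooth Riemannian manifold-with-boundary, and let $\mathbf n$ be the inward unit normal of $\partial M$. A hypersurface $\Sigma\subset M$ with $\partial\Sigma\subset\partial M$ is called \emph{free-boundary minimal} when it has zero mean curvature and its inward conormal along $\partial\Sigma$ equals $\mathbf n$. The interior of $\Sigma$ is allowed to touch $\partial M$. This paper concerns limits of stable hypersurfaces of this kind.

For $\partial M=\emptyset$, compactness and regularity up to codimension seven were proved by Schoen and Simon \cite{SS}. Bellettini \cite{Bel} later obtained their sheeting theorem by a De Giorgi iteration on the hypersurface itself. In the presence of a boundary, uniformly convex domains were treated by Gr\"uter--Jost \cite{GJ2} and De Lellis--Ramic \cite{DR}, and low dimensions by Guang--Li--Zhou \cite{GLZ}. Wang--Zhang \cite{WZ} applied Bellettini's method to capillary hypersurfaces in a Euclidean half-space.

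The general theorem is due to Bellettini, Li, Parise and Sarnataro \cite{BLPS}, who use it to extend the min-max theory of \cite{LZ} to all dimensions. To our knowledge theirs is the only proof at this level of generality. It develops two boundary sheeting theorems, with different tilt functions and adapted neighbourhoods, and combines them with the interior theory and a stratification theorem for free-boundary varifolds. We show that a single local estimate suffices.

\subsection{Main result}

Throughout, $n\ge2$ and smoothness is meant up to the boundary.

\begin{definition}
A smooth embedded two-sided free-boundary minimal hypersurface $\Sigma\subset M$, with unit normal $\nu$ and second fundamental form $A$, is \emph{admissible} if:
\begin{enumerate}[(i)]
\item $\Sigma$ has locally finite area in $M$;
\item $\overline\Sigma\setminus\Sigma$ has locally finite $\Hc^{n-2}$-measure, and $\Sigma$ is properly embedded in its complement;
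\item for every $f\in C^{0,1}_c(\Sigma)$,
\begin{equation}\label{eq:stab}
Q_\Sigma(f):=\int_\Sigma|\nabla f|^2-\bigl(|A|^2+\Ric(\nu,\nu)\bigr)f^2-\int_{\partial\Sigma}\sff(\nu,\nu)f^2\ \ge\ 0,
\end{equation}
where $\sff$ is the second fundamental form of $\partial M$ with respect to $\mathbf n$.
\end{enumerate}
\end{definition}

Neither stationarity nor an area growth bound is assumed at points of $\overline\Sigma\setminus\Sigma$. We write $|\Sigma|$ for the varifold of $\Sigma$.

\begin{theorem}[Compactness {\cite[Theorem 1.1]{BLPS}}]\label{thm:main}
Let $(M^{n+1},\g)$ be a complete Riemannian manifold-with-boundary. Let $\Sigma_k\subset M$ be admissible, with $\sup_k\Hc^n(\Sigma_k\cap K)<\infty$ for every compact $K\subset M$. Then, along a subsequence, $|\Sigma_k|\to\theta|\Sigma|$, where $\Sigma$ is a smooth embedded free-boundary minimal hypersurface and $\theta$ is a locally constant positive integer. Moreover:
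\begin{enumerate}[(a)]
\item $\Sc=\overline\Sigma\setminus\Sigma$ has Hausdorff dimension at most $n-7$; it is empty for $n\le6$ and discrete for $n=7$;
\item on $M\setminus\Sc$ the convergence is locally smooth and graphical, with multiplicity $\theta$;
\item $\Sigma$, counted with multiplicity $\theta$, is the image of a two-sided stable free-boundary minimal immersion.
\end{enumerate}
\end{theorem}

\begin{remark}
The paper \cite{BLPS} also contains quantitative sheeting theorems for immersions, over general reference half-discs. Theorem \ref{thm:main} does not need them, and we do not reprove them.
\end{remark}

\subsection{Ideas of the proof}

\subsubsection{Coordinate tilt functions}
Let $\HH$ be either $\R^{n+1}$ or $\{x_{n+1}\ge0\}$, and put $T=\partial\HH$, which is empty in the first case. We write $B_r(x)$ for the Euclidean open ball intersected with $\HH$, and $B_r=B_r(0)$. A metric is in \emph{Fermi form} if $T=\emptyset$, or if $\g_{j,n+1}=\delta_{j,n+1}$ for all $j$. A smooth metric on $B_5$ is \emph{almost flat} if it is in Fermi form and $\|\g_{jl}-\delta_{jl}\|_{C^3(B_5)}<\eps_0$, where $\eps_0=\eps_0(n)$ is small. Every point of $M$ is the origin of coordinates in which a rescaling of $\g$ is almost flat and $\g_{jl}(0)=\delta_{jl}$: dilate normal coordinates at an interior point, and Fermi coordinates at a boundary point.

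For $1\le i\le n+1$, the $i$-th \emph{tilt function} of $\Sigma$ is
\[
\tau=|Z^\top|,\qquad Z=\partial_i/|\partial_i|_\g,
\]
where $Z^\top$ is the component of $Z$ tangent to $\Sigma$. We fix the threshold $\sigma=1/(8n)$.

\subsubsection{The tilt estimate}

\begin{theorem}[Tilt estimate]\label{thm:tilt}
There is $c_0=c_0(n)>0$ with the following property. Let $\Sigma$ be admissible in $B_5$ for an almost flat metric, and let $\tau$ be one of its tilt functions. If $x\in\Sigma\cap B_4$ and $\tau(x)>2\sigma$, then
\[
\Hc^n\bigl(\{\tau>\sigma\}\cap B_r(x)\bigr)\ge c_0r^n\qquad\text{for }0<r\le1.
\]
\end{theorem}

Three observations keep the proof short. First, along $T$ each coordinate field is either tangent or normal to $T$, and both possibilities give a bounded conormal derivative for $\tau$. Nothing else about the boundary geometry of $Z$ is used, so there is only one case.

Second, for $\sigma\le t\le2\sigma$ the truncation $h=\tau-t$ satisfies
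\[
\Delta h+(1-2\sigma)|A|^2h\ge-C\qquad\text{on }\{h>0\},
\]
whereas stability controls the potential $|A|^2$ with coefficient $1$. The gap gives an ordinary Caccioppoli inequality, in place of the degenerate weighted ones of \cite{Bel,BLPS}. It also absorbs all boundary terms in one step.

Third, we iterate on the areas of superlevel sets. The recursion has one step and is the same for all $n\ge2$. Since some tilt function is large at any given point, the lower density bound is a special case of the result.

\subsubsection{From sheeting to compactness}
Let $D_i=B_2\cap\{x_i=0\}$, which is an $n$-dimensional ball or half-ball, and let $\Cc_i=\{x\in\HH:|x_i|<1,\ x-x_ie_i\in D_i\}$. For a varifold $V$ on $B_5$ put
\[
E_i(V)=\int_{\{|x|\le4\}}\bigl(x_i^2+|\pi_Pe_i|^2\bigr)\,dV(x,P),
\]
where $\pi_P$ is the Euclidean projection onto $P$.

\begin{theorem}[Sheeting]\label{thm:sheet}
There is $\eps_1=\eps_1(n)>0$ with the following property. Let $\Sigma$ be admissible in $B_5$ for an almost flat metric $\g$, and suppose that $E_i(|\Sigma|)<\eps_1$. Then $\overline\Sigma\cap\Cc_i$ is the union of the graphs of finitely many smooth functions $f_1<\dots<f_q$ on $D_i$, where $q\ge0$. Each graph is free-boundary minimal, and $\nu$ extends continuously to it. The local $C^m$ norms of the $f_j$ are bounded in terms of $n$, $m$ and bounds for the derivatives of $\g$.
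\end{theorem}

The functional $E_i$ is upper semicontinuous under varifold convergence, so the hypothesis is an open condition. This is what Federer's dimension reduction \cite{Fed} requires. No height-to-tilt inequality and no stratification theorem are needed.

\subsubsection{Relation to earlier arguments}
The outline (sheeting, slicing, dimension reduction) is that of \cite{SS}. The differential inequality for the tilt goes back to Schoen; see \cite[(2.7)]{SS}. Testing stability with a truncated tilt, iterating, and passing to graphs by a covering argument are ideas of \cite{Bel}. Our iteration is Stampacchia's version \cite{Sta} of De Giorgi's. From \cite{BLPS} we take the two flat boundary models, the use of a reference field tangent to $\partial M$, the treatment of boundary terms by a trace inequality, and the removal of the singular set by a superharmonic potential, which they base on \cite{HL}. They also remark that coordinate half-discs are enough for compactness. Reflected centres appear in \cite{GJ1}. No result of \cite{SS,Bel,BLPS} is used without proof.

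\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Conventions}
In Sections \ref{sec:prelim} and \ref{sec:sheet}, $\Sigma$ is admissible in $B_5$ for an almost flat metric, $\Sc=\overline\Sigma\setminus\Sigma$, and the constants in $C$ and $O(\cdot)$ depend only on $n$. Unmarked integrals are over $\Sigma$. The operators $\nabla$ and $\Delta$ are intrinsic to $\Sigma$, and $\ona$ is the ambient connection. The inward conormal of $\partial\Sigma$ is $\eta=\partial_{n+1}$. Comparing connections, the Euclidean second fundamental form $A^\e$ of $\Sigma$ satisfies
\begin{equation}\label{eq:Ae}
|A^\e|\le2|A|+C\|\g_{jl}-\delta_{jl}\|_{C^1}.
\end{equation}

\subsection{Classical results}
We use the following.
\begin{enumerate}[(T1)]
\item \emph{Sobolev inequality} \cite{All,MS}. If $N\subset\R^{n+1}$ is a smooth hypersurface-with-boundary with mean curvature $H$, and $0\le f\in C_c^{0,1}(N)$, then
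$\|f\|_{L^{n/(n-1)}}\le C\int_N(|\nabla f|+|H|f)+C\int_{\partial N}f$.
\item \emph{Elliptic regularity} \cite{GT,Lie}. Let $D$ be a ball, or a half-ball together with its flat face. Let $F(y,z,p)$ be smooth with $D_p^2F>0$. A Lipschitz critical point of $\int_DF(y,f,Df)$, for compactly supported variations that are free on the flat face, is smooth on $D$. Its derivatives are locally bounded in terms of $F$ and $\|f\|_{C^{0,1}}$. Two such critical points $f_1\le f_2$ that agree at a point of $D$ coincide.
\item \emph{Varifolds} \cite{All}, \cite[\S19, \S42]{Sim}. A limit of integral varifolds with locally uniformly bounded mass and first variation is integral. A stationary integral $n$-varifold $V$ in $\R^{n+1}$ with $r^{-n}\|V\|(B_r)$ constant is a cone.
\item \emph{Densities} \cite[\S3]{Sim}. If $E$ is a Borel set and $s\ge0$, then $\limsup_{r\to0}r^{-s}\Hc^s_\infty(E\cap B_r(x))>0$ for $\Hc^s$-almost every $x\in E$.
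\item \emph{Simons' theorem} \cite{Sims}, \cite[Appendix B]{Sim}. Let $2\le m\le6$. A minimal hypercone in $\R^{m+1}$ that is smooth and embedded away from $0$, and satisfies $\int|A|^2f^2\le\int|\nabla f|^2$ for all $f$ compactly supported away from $0$, is a hyperplane.
\end{enumerate}

\subsection{Trace and Sobolev inequalities}
Let $0\le f\in C_c^{0,1}(\Sigma)$. As $\Sigma$ is minimal, the divergence theorem for $f\partial_{n+1}$ gives
\begin{equation}\label{eq:trace}
\int_{\partial\Sigma}f\le\int|\nabla f|+C\int f .
\end{equation}
Applying this to $f^2$ in \eqref{eq:stab}, we get
\begin{equation}\label{eq:A2}
\int|A|^2f^2\le C\int|\nabla f|^2+f^2 .
\end{equation}
By (T1), \eqref{eq:Ae} and \eqref{eq:trace}, we have $\|f\|_{L^{n/(n-1)}}\le C\int|\nabla f|+(1+|A|)f$. H\"older's inequality on both sides and \eqref{eq:A2} then give
\begin{equation}\label{eq:sob}
\int f\le C\,\Hc^n(\{f>0\})^{\frac12+\frac1n}\Bigl(\int|\nabla f|^2+f^2\Bigr)^{1/2}.
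\end{equation}

\subsection{Radial functions}
For $a\in B_5$ let $\rho_a(x)=|x-a|_{\g(a)}$. If $T\ne\emptyset$, let also $\tilde\rho_a(x)=\rho_a(\tilde x)$, where $\tilde x$ is the mirror image of $x$ in $T$. The Fermi form gives $\tilde\rho_a\ge\rho_a$ on $\HH$. Let $\rho$ be either function. The coordinate Hessian of $\rho^2/2$ is $\g(a)=\g(x)+O(\eps_0\rho)$, and the Christoffel symbols are $O(\eps_0)$. For small $\eps_0$ and every $n$-plane $P$, it follows that
\[
\tr_P\ona^2(\rho^2/2)\ge n-\rho,\qquad|\ona\rho|^2\le1+\rho .
\]
Hence, for every non-negative non-increasing smooth $\gamma$,
\begin{equation}\label{eq:radial}
\dv_P\bigl(\gamma(\rho)\rho\ona\rho\bigr)\ge(n-\rho)\gamma(\rho)+(1+\rho)\rho\gamma'(\rho).
\end{equation}
The right-hand side vanishes when $\gamma$ is the function $\kappa(s)=s^{-n}(1+s)^{n+1}$, which decreases on $(0,n)$.

\subsection{Cutting off the singular set}
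The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cut}
Let $\Sigma$ be admissible in a Riemannian manifold-with-boundary $M$, and let $0\le\phi\in C_c^{0,1}(M)$. There are $\phi_j\in C_c^{0,1}(\Sigma)$ with $0\le\phi_j\le\phi$ such that $\phi_j\to\phi$ pointwise on $\Sigma$ and $\int|\nabla(\phi_j-\phi)|^2\to0$.
\end{lemma}

By this lemma and Fatou's lemma, \eqref{eq:trace} and \eqref{eq:A2} hold for compactly supported ambient Lipschitz functions. So for compact $K$, the quantities $\Hc^{n-1}(\partial\Sigma\cap K)$ and $\int_{\Sigma\cap K}|A|^2$ are bounded in terms of the area of $\Sigma$ near $K$. By dominated convergence, \eqref{eq:stab} and the divergence theorem extend in the same way to ambient test functions and vector fields. Thus $|\Sigma|$ is stationary for vector fields tangent to the boundary. Also, by \eqref{eq:Ae}, its Euclidean first variation is locally bounded in terms of its area.

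\section{Sheeting}\label{sec:sheet}

\subsection{Differential inequality for the tilt}

\begin{lemma}\label{lem:pde}
On $\{\tau\ge\sigma\}$ we have $\Delta\tau\ge(4\sigma-\tau)|A|^2-C$. On $\partial\Sigma\cap\{\tau\ge\sigma\}$ we have $|\partial_\eta\tau|\le C$.
\end{lemma}

\begin{proof}
Let $u=\g(\nu,Z)$, so that $u^2+\tau^2=1$. The curvature of $\g$ and the first two derivatives of $Z$ are bounded. Minimality and the Codazzi equation therefore give
\[
\nabla u=-A(Z^\top,\cdot)+O(1),\qquad\Delta u=-|A|^2u+O(1+|A|).
\]
Since $A$ is trace-free, $|A(Z^\top,\cdot)|^2\le\frac{n-1}{n}\tau^2|A|^2$. Differentiating $u^2+\tau^2=1$ twice, we find on $\{\tau\ge\sigma\}$
\[
\tau\Delta\tau=-u\Delta u-\frac{|\nabla u|^2}{\tau^2}
\ge\Bigl(\frac1n-\tau^2\Bigr)|A|^2-C(1+|A|)
\ge(4\sigma-\tau^2)|A|^2-C .
\]
Dividing by $\tau\in[\sigma,1]$ gives the first claim.

For the second, note that $\tau\,\partial_\eta\tau=-u\,\partial_\eta u$. If $i=n+1$, then $u=0$ on $\partial\Sigma$. If $i\le n$, then $Z\perp\eta$, so $Z^\top$ is tangent to $\partial\Sigma$. Differentiating $\g(\nu,\partial_{n+1})=0$ along $Z^\top$ gives $A(Z^\top,\eta)=O(1)$, and hence $\partial_\eta u=O(1)$.
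\end{proof}

\subsection{Caccioppoli inequality}

\begin{lemma}\label{lem:cacc}
Let $t\in[\sigma,2\sigma]$ and $h=(\tau-t)_+$. For $0\le\phi\in C_c^{0,1}(\Sigma)$,
\[
\int|\nabla(h\phi)|^2\le C\int_{\{\tau>t\}}\phi^2+|\nabla\phi|^2 .
\]
\end{lemma}

\begin{proof}
Put $f=h\phi\le\phi$, and let $R$ be the integral on the right. On $\{h>0\}$ we have $\tau-4\sigma\le h-2\sigma\le(1-2\sigma)h$, so Lemma \ref{lem:pde} gives $-\Delta\tau\le(1-2\sigma)|A|^2h+C$ there. Integrate the identity $|\nabla f|^2=\langle\nabla\tau,\nabla(h\phi^2)\rangle+h^2|\nabla\phi|^2$ by parts, and then use \eqref{eq:stab}:
\begin{align*}
\int|\nabla f|^2&\le(1-2\sigma)\int|A|^2f^2+CR+C\int_{\partial\Sigma}f\phi\\
&\le(1-2\sigma)\int|\nabla f|^2+CR+C\int_{\partial\Sigma}f\phi .
\end{align*}
By \eqref{eq:trace}, the boundary integral is at most $R^{1/2}\bigl(\int|\nabla f|^2\bigr)^{1/2}+CR$. Young's inequality completes the proof.
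\end{proof}

\subsection{Proof of Theorem \ref{thm:tilt}}
By \eqref{eq:sob} and Lemma \ref{lem:cacc},
\begin{equation}\label{eq:key}
\int h\phi\le C\,\Hc^n(\{h\phi>0\})^{\frac12+\frac1n}\Bigl(\int_{\{\tau>t\}}\phi^2+|\nabla\phi|^2\Bigr)^{1/2}.
\end{equation}
By Lemma \ref{lem:cut}, this holds for every $0\le\phi\in C_c^{0,1}(B_5)$. Let $\psi(y)=1-|y-x|/r$, and let $a(t)$ be the area of $\{\tau>t,\ \psi>t\}\subset\Sigma$. Taking $\phi=(\psi-t)_+$ in \eqref{eq:key} gives
\[
(s-t)^2a(s)\le Cr^{-1}a(t)^{1+\frac1n}\qquad\text{for }\sigma\le t<s\le2\sigma .
\]
The numbers $b_j=r^{-n}a\bigl((2-2^{-j})\sigma\bigr)$ thus satisfy $b_{j+1}\le C_14^jb_j^{1+1/n}$, with $C_1=C_1(n)$. Set $c_0=(4^nC_1)^{-n}$. If $b_0\le c_0$, then $b_j\le4^{-nj}b_0$ by induction, and so $a(2\sigma)=0$. This is impossible, because $\{\tau>2\sigma,\ \psi>2\sigma\}$ is a neighbourhood of $x$ in $\Sigma$. Hence $a(\sigma)>c_0r^n$. \qed

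\begin{corollary}\label{cor:dens}
$\Hc^n(\Sigma\cap B_r(x))\ge c_0r^n$ for all $x\in\overline\Sigma\cap B_4$ and $0<r\le1$.
\end{corollary}

\begin{proof}
By approximation we may assume $x\in\Sigma$. The $n+1$ coordinate fields are almost orthonormal, so one of the tilt functions exceeds $1/2$ at $x$. Apply Theorem \ref{thm:tilt} to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sheet}}

\emph{Step 1: pointwise bounds.} For small $\eps_0$, the $i$-th tilt function differs from $|\pi_{T\Sigma}e_i|$ by less than $\sigma/2$. Let $x\in\Sigma\cap B_3$. If $\tau(x)>2\sigma$, Theorem \ref{thm:tilt} gives $E_i(|\Sigma|)\ge c_0\sigma^2/4$. If $|x_i|>1/2$, Corollary \ref{cor:dens} with $r=1/4$ gives $E_i(|\Sigma|)\ge4^{-n-2}c_0$. Choosing $\eps_1$ below these two numbers, we obtain
\[
\tau\le2\sigma\quad\text{and}\quad|x_i|\le\tfrac12\qquad\text{on }\Sigma\cap\Cc_i .
\]

\emph{Step 2: a covering map.} Let $\pi:\Cc_i\to D_i$ be the coordinate projection. By Step 1 it is proper on $\overline\Sigma\cap\Cc_i$, and every tangent plane of $\Sigma\cap\Cc_i$ is a graph of slope at most $1$. Suppose $T\neq\emptyset$. If $i=n+1$, then $\tau=1$ on $\partial\Sigma$, so $\partial\Sigma$ misses $\Cc_i$. If $i\le n$, then $\tau=1$ wherever the interior of $\Sigma$ touches $T$, so there is no such point in $\Cc_i$. In every case $\pi:\Sigma\cap\Cc_i\to D_i$ is a local diffeomorphism of manifolds-with-boundary.

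The set $G=\pi(\Sc\cap\Cc_i)$ is closed in $D_i$, and $\Hc^{n-1}(G)=0$. Hence any two points of $D_i\setminus G$ are joined in $D_i\setminus G$ by polygonal paths whose lengths are arbitrarily close to their distance. Over this connected set $\pi$ is a proper local diffeomorphism, and so a finite covering. As $\Sigma$ is embedded, ordering the fibres by height gives smooth functions $f_1<\dots<f_q$ on $D_i\setminus G$. They are $1$-Lipschitz, so they extend to $D_i$. By density, the union of the extended graphs is $\overline\Sigma\cap\Cc_i$.

\emph{Step 3: removing $G$.} The area of a graph has the form $\int F(y,f,Df)$ with $F$ as in (T2); here we extend $\g$ smoothly across $T$ if $i=n+1$. Each $f_j$ is critical for variations supported away from $G$. These may be free on the flat face of a half-ball $D_i$, since in that case $\partial_i\perp\eta$. As $\Hc^{n-1}(G)=0$, there are cut-offs $0\le\chi_l\le1$ that vanish near a given compact part of $G$, with $\chi_l\to1$ almost everywhere and $\int_{D_i}|D\chi_l|\to0$. Multiplying a variation by $\chi_l$, and using that $Df_j$ is bounded, we see that $f_j$ is critical on all of $D_i$. Now (T2) gives smoothness, the estimates and the strict ordering.

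Finally, $\g(\nu,Z)$ has constant sign on the connected graph of $f_j$ over $D_i\setminus G$. So $\nu$ extends continuously to the whole graph. \qed

\section{Compactness}

\subsection{Limits and tangent cones}
Call a varifold $V$ a \emph{limit} if $|\Sigma_k|\to V$, where the $\Sigma_k$ are admissible for metrics $\g_k$ on an exhausting sequence of open sets, and $\g_k\to\g$ locally smoothly. We need two instances. In the first, $\g_k=\g$ on the manifold $M$ of Theorem \ref{thm:main}. In the second, the ambient space is $\HH$, each $\g_k$ is in Fermi form and $\g$ is Euclidean; we then call $V$ a \emph{Euclidean limit}. We abbreviate $\spt\|V\|$ to $\spt V$.

By Section \ref{sec:prelim} and (T3), a limit is integral, and stationary for vector fields tangent to the boundary. The bound of Corollary \ref{cor:dens} passes to $V$. It also shows that $\overline\Sigma_k\to\spt V$ locally in Hausdorff distance.

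Take almost flat coordinates centred at a point of $\spt V$, with $\g_{jl}(0)=\delta_{jl}$, and let $\rho=|x|$. Let $\gamma$ be a non-increasing cut-off for $[0,1)$, and put $I(r)=\int\gamma(\rho/r)\,d\|V\|$. The field $\gamma(\rho/r)\rho\ona\rho$ is tangent to $T$, so \eqref{eq:radial} gives $(1+r)rI'\ge(n-r)I$ for $r<1$. This says that $\kappa I$ is non-decreasing. Hence $\kappa(r)\|V\|(B_r)$ is non-decreasing, and $r^{-n}\|V\|(B_r)$ has a finite positive limit as $r\to0$.

Let $V_r$ be the dilation of $V$ by the factor $1/r$. Any sequence $r_j\to0$ has a subsequence along which $V_{r_j}\to\bC$. By a diagonal argument, $\bC$ is a Euclidean limit. Its mass ratios at the origin are constant and positive. It is stationary, after adding its mirror image if $T\ne\emptyset$, so it is a cone by (T3). We call $\bC$ a \emph{tangent cone} of $V$.

\subsection{Flat tangent cones}
A cone in $\HH$ is \emph{flat} if it is supported in a hyperplane which, when $T\neq\emptyset$, is either $T$ or orthogonal to $T$. After a rotation preserving $\HH$, a flat cone has $E_i=0$ for some $i$. For a limit $V$, define $\sing V$ as the set of points of $\spt V$ at which no tangent cone is flat.

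\begin{proposition}\label{prop:flat}
Let $V=\lim|\Sigma_k|$ be a limit.
\begin{enumerate}[(a)]
\item The set $\sing V$ is closed, and $\spt V\setminus\sing V$ is a smooth embedded free-boundary minimal hypersurface. Near each of its points, $V$ has constant integer multiplicity $\theta$, and for large $k$ the set $\overline\Sigma_k$ consists of $\theta$ disjoint graphs converging smoothly to $\spt V$.
\item If $V_{r_j}\to\bC$, $y_j\in\sing V_{r_j}$ and $y_j\to y$, then $y\in\sing\bC$.
\item If $\Gamma$ is a component of $\spt V\setminus\sing V$, then $Q_\Gamma(f)\ge0$ for all $f\in C_c^{0,1}(\Gamma)$.
\end{enumerate}
\end{proposition}

Note that $Q_\Gamma$ makes sense for one-sided $\Gamma$, since it is even in $\nu$.

\begin{proof}
Suppose that $E_i(V)<\eps_1$ in an almost flat chart. By upper semicontinuity, Theorem \ref{thm:sheet} applies to $\Sigma_k$ for large $k$. The number of sheets is bounded by the area. Along a subsequence they converge smoothly to ordered minimal graphs, any two of which are equal or disjoint by (T2). These graphs are determined by $V$, so the whole sequence converges. In particular $\sing V$ misses $\Cc_i$.

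If $V$ has a flat tangent cone at a point, then after a rotation $E_i(V_r)<\eps_1$ for some small $r$. This proves (a).

In (b), the lower density bound gives $y\in\spt\bC$. If $y\notin\sing\bC$, then $E_i(\bC)<\eps_1$ in a chart centred at $y$ that is obtained by translating, rotating and dilating. For large $j$, the metric of $V_{r_j}$ is almost flat in this same chart, and $E_i(V_{r_j})<\eps_1$. So $\sing V_{r_j}$ misses a fixed neighbourhood of $y$, a contradiction.

In (c) we may take $f$ smooth. Extend it to a compactly supported ambient function whose support meets $\spt V$ only in $\Gamma$. The extension may be used in \eqref{eq:stab} on $\Sigma_k$, by Lemma \ref{lem:cut}. Letting $k\to\infty$ and using (a) gives $\theta Q_\Gamma(f)\ge0$.
\end{proof}

\subsection{Cones with a large spine}
The \emph{spine} of a cone is the subspace of translations that leave it invariant. For a non-zero cone in a half-space $\HH$, it lies in $T$.

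\begin{proposition}\label{prop:cones}
Let $\bC$ be a non-zero cone that is a Euclidean limit, and let $L$ be its spine. If $\sing\bC\subset L$ and $\dim L\ge n-6$, then $\bC$ is flat.
\end{proposition}

\begin{proof}
Write $\HH=\HH_0\times L$, $\spt\bC=\Gamma\times L$ and $m=n-\dim L$. Then $\Gamma\setminus\{0\}$ is a smooth $m$-dimensional cone in the $(m+1)$-dimensional space or half-space $\HH_0$. If $m=0$, then $\spt\bC=L$, which is flat.

\emph{The case $2\le m\le6$.} Apply Proposition \ref{prop:flat}(c) to products $f(z)\beta(y/R)$, where $\beta$ is a cut-off on $L$, and let $R\to\infty$. This gives $\int_\Gamma|A|^2f^2\le\int_\Gamma|\nabla f|^2$ for $f$ compactly supported away from $0$. If $T=\emptyset$, we conclude by (T5).

Otherwise, let $\widehat\Gamma$ be the union of $\Gamma$ and its mirror image. It is smooth and embedded away from $0$. Indeed, at a boundary point $\Gamma$ meets $T$ orthogonally, and so reflects smoothly. Near an interior point lying on $T$, it is contained in $T$ by the maximum principle. Components contained in $T$ have $A=0$. On the others, adding the inequalities for the two halves gives the stability inequality. By (T5), $\widehat\Gamma$ is a hyperplane. It is invariant under reflection in $T$, so $\bC$ is flat.

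\emph{The case $m=1$: slicing.} Now $\Gamma$ is a finite union of rays. Let $|\Sigma_k|\to\bC$, let $\mathbb D$ be the closed unit disc or half-disc of $\HH_0$, and let $W=\mathbb D\times\{y\in L:|y|\le1\}$. By \eqref{eq:Ae} and \eqref{eq:A2}, the integrals $\int_{\Sigma_k\cap W}|A^\e|^2$ are bounded. By Proposition \ref{prop:flat}(a), $A^\e\to0$ uniformly on $\Sigma_k\cap W$ outside any neighbourhood of $L$. Since $\|\bC\|(L)=0$, the Cauchy--Schwarz inequality gives
\[
\int_{\Sigma_k\cap W}|A^\e|\to0 .
\]
The projection of $\overline\Sigma_k\setminus\Sigma_k$ to $L$ is $\Hc^{n-1}$-null. By Sard's theorem and the coarea formula, we can therefore choose $|y_k|\le1$ with the following properties. The slice $\overline\Sigma_k\cap(\mathbb D\times\{y_k\})$ is a compact one-manifold contained in $\Sigma_k$, its endpoints lie on the unit circle or on $\partial\Sigma_k$, and the integral of $|A^\e|$ over it tends to $0$. Transversality to the circle follows from smooth convergence away from $L$.

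Let $e$ be a unit vector in $\Gamma$. By smooth convergence, the slice has a component $\gamma_k$ that enters $\mathbb D$ near $e$, with direction close to $-e$. The oscillation of the Euclidean normal of $\Sigma_k$ along $\gamma_k$ tends to $0$. So this normal converges uniformly, up to sign, to the normal of $\R e\times L$, and the unit tangent of $\gamma_k$ converges uniformly to $-e$. Along a subsequence, one of two things happens to the other endpoint of $\gamma_k$.
\begin{enumerate}[(1)]
\item It lies on the circle. Then it tends to $-e$. If $T\ne\emptyset$, this forces $e\in T$.
\item It lies on $\partial\Sigma_k$, where $e_{n+1}$ is tangent to $\Sigma_k$. Then $e=e_{n+1}$, and the endpoint tends to $0$.
\end{enumerate}
Suppose that $\Gamma$ contains non-collinear unit vectors $e$ and $e'$, with arcs $\gamma_k$ and $\gamma_k'$. One of them, say $e$, is of type (1), so $\gamma_k$ crosses $\mathbb D$ close to a diameter. The arc $\gamma_k'$ starts on one side of $\gamma_k$. In case (1) it ends on the other side. In case (2) it ends on $T$, hence on or below $\gamma_k$. So the two arcs meet. But they have different directions, and are therefore distinct components of the slice. This is a contradiction.

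Thus $\Gamma$ lies in a line. If $T\ne\emptyset$, this line is contained in $T$ or orthogonal to it, by (1) and (2). Hence $\bC$ is flat.
\end{proof}

\subsection{Conclusion}
In this subsection, ``cone'' means a non-zero cone that is a Euclidean limit. Let $\bC$ be a cone with spine $L$, and let $y\in\spt\bC\setminus L$. Every tangent cone of $\bC$ at $y$ is invariant under $L+\R y$, because homotheties about $0$ become translations along $y$ in the blow-up. So a non-flat cone whose spine has the largest possible dimension satisfies $\sing\bC\subset L$. By Proposition \ref{prop:cones},
\begin{equation}\label{eq:spine}
\text{the spine of every non-flat cone has dimension at most }n-7 .
\end{equation}

Now let $\Sigma_k$ be as in Theorem \ref{thm:main}. By the area bounds, a subsequence of $|\Sigma_k|$ converges to a limit $V$. If $n\le6$, then $\sing V=\emptyset$ by \eqref{eq:spine}.

Let $n\ge7$, and suppose that $\Hc^s(\sing V)>0$ for some $s>n-7$. By (T4), there are a point of $\sing V$ and scales $r_j\to0$ such that $V_{r_j}\to\bC$ and $\Hc^s_\infty(\sing V_{r_j}\cap\overline B_1)$ is bounded away from $0$. By Proposition \ref{prop:flat}(b), any open cover of $\sing\bC\cap\overline B_1$ also covers $\sing V_{r_j}\cap\overline B_1$ for large $j$. Hence $\Hc^s(\sing\bC)>0$. The spine of $\bC$ is $\Hc^s$-null by \eqref{eq:spine}, so we can repeat the argument at a point of $\sing\bC$ off the spine. Each repetition raises the dimension of the spine, which eventually contradicts \eqref{eq:spine}. Therefore $\dim_\Hc\sing V\le n-7$.

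Let $n=7$, and suppose that singular points $x_j\ne0$ converge to the centre of a chart. Blow up at the scales $|x_j|$. By Proposition \ref{prop:flat}(b), we obtain a cone with a singular point $y\ne0$. Its tangent cones at $y$ are non-flat and invariant along $y$, contrary to \eqref{eq:spine}. So $\sing V$ is discrete.

Put $\Sigma=\spt V\setminus\sing V$. Since $V$ is integral and $\Hc^n(\sing V)=0$, we have $V=\theta|\Sigma|$ and $\overline\Sigma=\spt V$, so $\Sc=\sing V$. Together with Proposition \ref{prop:flat}(a) and the Hausdorff convergence of $\overline\Sigma_k$, this proves parts (a) and (b) of Theorem \ref{thm:main}.

\subsection{Stability of the limit}
Let $\Gamma$ be a component of $\Sigma$, with multiplicity $\theta$. If $\Gamma$ is two-sided, it is stable by Proposition \ref{prop:flat}(c), and we take $\theta$ copies of it.

If $\Gamma$ is one-sided, choose a loop in $\Gamma$ along which the normal is reversed. For large $k$, following the $\theta$ sheets of $\overline\Sigma_k$ around this loop reverses their order. If $\theta$ were odd, the middle sheet would return to itself with the opposite normal. This cannot happen, because the unit normal of $\Sigma_k$ extends continuously to the sheets. So $\theta$ is even, and we take $\theta/2$ copies of the two-sided double cover $\widetilde\Gamma\to\Gamma$.

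Let $\iota$ be the deck transformation of this cover. For $\varphi\in C_c^{0,1}(\widetilde\Gamma)$, the function $f=\bigl(\varphi^2+(\varphi\circ\iota)^2\bigr)^{1/2}$ descends to $\Gamma$, and $|\nabla f|^2\le|\nabla\varphi|^2+|\nabla(\varphi\circ\iota)|^2$ almost everywhere. Hence $Q_{\widetilde\Gamma}(\varphi)\ge Q_\Gamma(f)\ge0$. The disjoint union of all these copies is the immersion required in (c). This completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Capacity of the singular set}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
By a partition of unity, we may assume that $\phi$ is supported in the ball $B_{1/2}$ of an almost flat chart. Let $E=(\overline\Sigma\setminus\Sigma)\cap\spt\phi$. This set is compact, and $\Hc^{n-2}(E)<\infty$.

\emph{Step 1: a measure on $E$.} There is a finite measure $\lambda$ on $E$ such that
\begin{equation}\label{eq:lambda}
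\limsup_{r\to0}r^{2-n}\lambda(B_r(x))>0\qquad\text{for every }x\in E.
\end{equation}
Indeed, by (T4) the restriction of $\Hc^{n-2}$ to $E$ satisfies \eqref{eq:lambda} outside an $\Hc^{n-2}$-null set $N\subset E$. If $n=2$, then $N$ is empty. Otherwise, for each $j\ge1$, cover $N$ by balls $B_{r_{jl}}(a_{jl})$ with $a_{jl}\in N$ and $\sum_lr_{jl}^{n-2}<2^{-j}$. Adding a point mass $r_{jl}^{n-2}$ at each $a_{jl}$ gives \eqref{eq:lambda} on $N$ as well.

\emph{Step 2: a superharmonic function.} Let $K(r)=\int_r^2s\kappa(s)\,ds$, and define on $B_{1/2}$
\[
v(x)=\int_E\bigl(K(\rho_a(x))+K(\tilde\rho_a(x))\bigr)\,d\lambda(a),
\]
omitting the second term if $T=\emptyset$. Here $\rho_a,\tilde\rho_a<2\le n$. The function $v$ is non-negative, lower semicontinuous, and smooth away from $E$. Since $\Sigma$ is minimal, \eqref{eq:radial} with $\gamma=\kappa$ gives $\Delta v\le0$ on $\Sigma$. The integrand is even in $x_{n+1}$ when $T\neq\emptyset$, so $\partial_\eta v=0$ on $\partial\Sigma$. For $x\in E$, Fubini's theorem and $\rho_a(x)\le2|x-a|$ give
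\[
v(x)\ge\int_0^2s^{1-n}\lambda(B_{s/2}(x))\,ds=\infty .
\]
The integral diverges because, by \eqref{eq:lambda}, the interval $[2r,4r]$ contributes a fixed positive amount for arbitrarily small $r$.

\emph{Step 3: the cut-offs.} Let $\chi_j=(1-v/j)_+$ and $\phi_j=\chi_j\phi$. Since $\chi_j$ vanishes near $E$, we have $\phi_j\in C_c^{0,1}(\Sigma)$. Also $0\le\phi_j\le\phi$, and $\phi_j\to\phi$ pointwise on $\Sigma$. Testing $\Delta v\le0$ with $\chi_j\phi^2$ gives
\begin{equation}\label{eq:cap}
\int\phi^2|\nabla\chi_j|^2\le2\int|\nabla\phi|\,\phi|\nabla\chi_j| .
\end{equation}
As $\Sigma$ has locally finite area, the functions $\phi|\nabla\chi_j|$ are therefore bounded in $L^2(\Sigma)$. They tend to $0$ almost everywhere, because $|\nabla\chi_j|\le|\nabla v|/j$. So they tend to $0$ weakly in $L^2$, and then strongly by \eqref{eq:cap}. Hence
$\nabla(\phi_j-\phi)=(\chi_j-1)\nabla\phi+\phi\nabla\chi_j\to0$ in $L^2(\Sigma)$.
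\end{proof}

\end{document}
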